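\documentclass[a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[left=3cm,right=3cm,top=2.5cm,bottom=2cm,includeheadfoot]{geometry}

\newcommand{\CN}{\mathbb{C}}
\newcommand{\QN}{\mathbb{Q}}
\newcommand{\KN}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZN}{\mathbb{Z}}
\newcommand{\germs}{\mathcal{G}}
\newcommand{\opA}{\mathcal{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{ex}[dfn]{Example}

\title{Sharp order bounds for $C^2$-finite sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The solutions of linear recurrences with $C$-finite coefficients are known as $C^2$-finite sequences. For recurrences of orders $r_1\geq r_2$ with torsion number~$d$, Kauers, Nuspl and Pillwein bounded the order of a sum by $d(r_1+r_2)$ and the order of a product by $dr_1r_2$.

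We lower these bounds to $r_1+dr_2$ and $r_1+dr_1(r_2-1)$. Both are instances of one bound for arbitrary polynomial expressions and their subsequences. For every choice of the parameters, this bound is the exact worst-case order of a recurrence which holds for all initial values.

For sums and subsequences the bound is always attained by individual sequences over~$\QN$. For products this is true in many cases but false in general: if $r_1$ divides~$d$, the exact maximum involves the remainder of $r_1$ modulo~$r_2$.
\end{abstract}

\section{Introduction}

A class of recursively defined sequences is useful for computation if recurrences for sums, products and subsequences can be derived from recurrences for the operands. The size of the result is measured first of all by its order. For constant or polynomial coefficients, i.e., for $C$-finite or $D$-finite sequences, the worst case is classical: orders add under addition and multiply under multiplication. Bounds for general polynomial expressions can be found in~\cite{kauers14}.

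Recurrences with $C$-finite coefficients were considered by Kotek and Makowsky~\cite{kotek14} and by Thanatipanonda and Zhang~\cite{tz20}. Jim\'enez-Pastor, Nuspl and Pillwein~\cite{jnp21,jnp23} proved that their solutions, the $C^2$-finite sequences, form a ring. Because the coefficients can vanish on whole residue classes, the classical order bounds fail, see also the survey~\cite{kt22}. Kauers, Nuspl and Pillwein~\cite{knp23} showed that they become valid again after multiplication by the \emph{torsion number}~$d$ of the recurrences. Their method treats each residue class modulo~$d$ separately. We are not aware of better bounds in the literature.

In this paper we determine how much of the factor~$d$ is needed. Let $a,b$ satisfy recurrences of orders $r_1\geq r_2\geq1$ and let $\delta=d/\gcd(d,\ell)$. The bounds compare as follows.
\begin{center}
\begin{tabular}{c|c|c}
sequence & bound in \cite{knp23} & new bound\\ \hline
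$a+b$ & $d(r_1+r_2)$ & $r_1+dr_2$\\
$ab$ & $dr_1r_2$ & $r_1+dr_1(r_2-1)$\\
$a(\ell n)$ & $dr_1$ & $\delta r_1-(\delta-1)\lceil r_1/\ell\rceil$
\end{tabular}
\end{center}
Each new bound is strictly smaller whenever $d>1$. All three follow from a bound for polynomial expressions which we prove in Section~\ref{sec:upper}.

Most of the paper is concerned with optimality. In Section~\ref{sec:operators} we show that no method which works from the recurrences alone can improve this bound, for any polynomial and any values of the parameters. A particular solution may of course satisfy a shorter recurrence. In Section~\ref{sec:sequences} we show that for sums and subsequences this does not change the worst case. Products of particular solutions are treated in Section~\ref{sec:products}. We find their exact maximal order if $r_2\mid r_1$, if $r_2\leq2$, if $\gcd(d,r_1)=1$ or if $r_1\mid d$. In the remaining cases we determine it up to an additive error of at most $r_2-2$.

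\section{Preliminaries}\label{sec:prelim}

Throughout, $\KN\subseteq\CN$ is a number field, $\NN=\{0,1,\dots\}$, and $\sigma$ is the shift operator. The \emph{germ} of a sequence is its class modulo the sequences which are eventually zero. The germs of sequences over~$\KN$ form a ring~$\germs$ on which $\sigma$ is an automorphism. We write $\mu_d$ for the group of $d$-th roots of unity.

\subsection{$C$-finite and $C^2$-finite sequences}

A $C$-finite sequence agrees for large~$n$ with a unique closed form $\sum_\lambda p_\lambda(n)\lambda^n$, where the $p_\lambda$ are non-zero polynomials and $\lambda$ runs through finitely many non-zero numbers, the \emph{eigenvalues}. These sequences are closed under sums, products, interlacing and subsequences along arithmetic progressions. By the Skolem--Mahler--Lech theorem~\cite{everest03}, if no quotient of two distinct eigenvalues is a root of unity, then the sequence is eventually zero or has finitely many zeros.

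\begin{dfn}
A \emph{$C^2$-finite operator of order~$r$} is an operator $c_0+c_1\sigma+\dots+c_r\sigma^r$ with $C$-finite coefficients such that $c_r$ has finitely many zeros. The sequences it annihilates are its \emph{solutions} and are called \emph{$C^2$-finite}. By $\ord(a)$ we denote the least order of a $C^2$-finite operator which annihilates~$a$.
\end{dfn}

These are the recurrences for which the bounds in~\cite{knp23} are stated. A recurrence which holds for $n\geq n_0$ holds for all~$n$ after multiplication by $n(n-1)\cdots(n-n_0+1)$, and this does not change the eigenvalues of its coefficients. So $\ord(a)$ depends only on the germ of~$a$, and it suffices to define our examples for large~$n$.

Locating the zeros of~$c_r$ is an instance of the Skolem problem, whose decidability has recently been announced, e.g., in~\cite{jian26}. Nothing below depends on this.

\subsection{Torsion number}

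We recall the following construction from~\cite[Section~4]{knp23}. Given finitely many $C^2$-finite operators, let $\Gamma\leq\CN^\times$ be the group generated by the eigenvalues of their coefficients. Its torsion subgroup is $\mu_d$ for some~$d$. This $d$ is the \emph{torsion number} of the operators, and it can be computed.

Let $R\subseteq\germs$ be the ring of germs of $C$-finite sequences with eigenvalues in $\{\lambda^d\mid\lambda\in\Gamma\}$. This group is torsion-free, so the non-zero elements of~$R$ are units of~$\germs$. Hence $R$ has a field of fractions $F\subseteq\germs$. We can compute in~$F$, and $\sigma$ is an automorphism of~$F$. If $c$ is a coefficient of one of the operators and $D$ is a positive multiple of~$d$, then $c(Dk+t)$, as a germ in~$k$, belongs to~$R$ for every $t\in\ZN$. An additive map $\Phi$ on an $F$-vector space is \emph{semilinear} if $\Phi(cv)=\sigma(c)\Phi(v)$ for all $c\in F$.

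The next lemma allows us to prescribe the torsion number of our examples.

\begin{lem}\label{lem:torsion}
Suppose that $\Gamma\subseteq\mu_d\cdot\QN_{>0}$ for some $d\geq1$. Then the operators can be replaced by operators with the same orders and solutions whose torsion number is exactly~$d$.
\end{lem}

\begin{proof}
Let $\epsilon$ be the indicator sequence of the multiples of~$d$. Multiply one of the operators, with leading coefficient~$c$, by $1+q^n\epsilon(n)$ for a positive integer~$q$. All eigenvalues stay in $\mu_d\cdot\QN_{>0}$. The sequence $q^n\epsilon(n)c(n)$ has a non-zero germ and is unchanged by multiplication with $\zeta^n$ for $\zeta\in\mu_d$. So its eigenvalues form a non-empty union of cosets of~$\mu_d$. For large~$q$ they differ from those of~$c$ and are therefore eigenvalues of the new leading coefficient.
\end{proof}

\subsection{Polynomial expressions}\label{subsec:notation}

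Let $r_1\geq\dots\geq r_m\geq1$ and $d,\ell\geq1$ be integers. Let $P\in\KN[x_1,\dots,x_m]$ be a polynomial in which $x_1$ occurs, and let $\supp P\subseteq\NN^m$ be the set of its exponent vectors. For sequences $a_1,\dots,a_m$ we study
\begin{equation}\label{eq:u}
u(n)=P\bigl(a_1(\ell n),\dots,a_m(\ell n)\bigr).
\end{equation}
We use the notation
\[
N=\sum_{\alpha\in\supp P}\ \prod_{\nu=1}^m\binom{\alpha_\nu+r_\nu-1}{\alpha_\nu},\qquad
\delta=\frac{d}{\gcd(d,\ell)},\qquad
\rho=\Bigl\lceil\frac{r_1}{\ell}\Bigr\rceil
\]
and
\[
B=\rho+\delta(N-\rho).
\]
The number $N$ is the usual order bound in the $D$-finite case, cf.~\cite{kauers14}. It counts the monomials in variables $X_{\nu,j}$, $0\leq j<r_\nu$, whose \emph{multidegree}, i.e., whose vector of degrees in the $m$ groups of variables, lies in $\supp P$. These are precisely the monomials which occur in $P(\sum_jX_{1,j},\dots,\sum_jX_{m,j})$. Note that $N\geq r_1\geq\rho$.

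For $\ell=1$ and $P=x_1+x_2$ or $P=x_1x_2$, and for $P=x_1$ with arbitrary~$\ell$, the number $B$ is the new bound displayed in the introduction.

\section{Order bounds}\label{sec:upper}

The recurrences of~\cite{knp23} only involve powers of~$\sigma^d$. We admit all powers of~$\sigma$ and use that the first $\rho$ shifts already account for $\rho$ of the $N$ available dimensions. The following lemma is a semilinear form of an argument familiar from controllability indices~\cite{luenberger67}.

\begin{lem}\label{lem:gap}
Let $w_0,w_1,\dots$ be elements of an $F$-vector space and let $\Phi$ be a semilinear map with $\Phi(w_i)=w_{i+\delta}$ for all~$i$. Suppose that
\[
\dim_F\ \langle w_0,w_1,\dots\rangle/\langle w_0,\dots,w_{\rho-1}\rangle\leq E.
\]
Then $w_{\rho+\delta E}$ is a linear combination of its predecessors.
\end{lem}

\begin{proof}
The $E+1$ vectors $w_\rho,w_{\rho+\delta},\dots,w_{\rho+\delta E}$ are dependent in the quotient, so one of them is a linear combination of vectors with smaller indices. If $w_i$ has this property, then so does $w_{i+\delta}$, as we see by applying~$\Phi$.
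\end{proof}

\subsection{Ring operations and subsequences}

\begin{thm}\label{thm:upper}
Let $\opA_1,\dots,\opA_m$ be $C^2$-finite operators of orders $r_1,\dots,r_m$ with torsion number~$d$. We can compute a $C^2$-finite operator of order~$B$ which annihilates the sequence~\eqref{eq:u} for all solutions $a_\nu$ of~$\opA_\nu$.
\end{thm}

\begin{proof}
Write $\opA_\nu=\sum_ic_{\nu,i}\sigma^i$. Let $D=\ell\delta$, a multiple of~$d$, and fix $t\in\{0,\dots,\delta-1\}$. In the polynomial ring $F[X]$ in the variables $X_{\nu,j}$ define linear forms $L_{\nu,j}$ for $j\in\NN$ by
\[
L_{\nu,j}=X_{\nu,j}\quad(j<r_\nu),\qquad
\sum_{i=0}^{r_\nu}c_{\nu,i}(Dk+\ell t+j)\,L_{\nu,j+i}=0\quad(j\geq0).
\]
Put $w_i=P(L_{1,\ell i},\dots,L_{m,\ell i})$. For solutions $a_\nu$, the substitution $X_{\nu,j}\mapsto a_\nu(Dk+\ell t+j)$ sends $w_i$ to the germ $u(\delta k+t+i)$. Let $\Phi$ be the ring endomorphism of $F[X]$ which acts as $\sigma$ on~$F$ and sends $X_{\nu,j}$ to $L_{\nu,j+D}$. By induction, $\Phi(L_{\nu,j})=L_{\nu,j+D}$ for all~$j$. Hence $\Phi(w_i)=w_{i+\delta}$.

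We show that Lemma~\ref{lem:gap} applies with $E=N-\rho$. Let $W_\alpha$ be the space of polynomials which are homogeneous of multidegree~$\alpha$. All $w_i$ lie in the $N$-dimensional space $W=\bigoplus_{\alpha\in\supp P}W_\alpha$. Fix $\alpha\in\supp P$ with $\alpha_1>0$. For $i<\rho$ we have $\ell i<r_1$, so the component of $w_i$ in $W_\alpha$ is a non-zero constant times
\[
X_{1,\ell i}^{\alpha_1}\prod_{\nu>1}L_{\nu,\ell i}^{\alpha_\nu}.
\]
If these $\rho$ components are all non-zero, then they are linearly independent and the hypothesis of the lemma holds.

Otherwise, $L_{\nu,\ell i}=0$ for some $i<\rho$ and some $\nu>1$ with $\alpha_\nu>0$. By the recurrence, all $L_{\nu,j}$ with $j\geq\ell i$ then lie in the span of the $r_\nu-1$ forms which follow $L_{\nu,\ell i}$. Now $W_\alpha$ is a tensor product of $m$ symmetric powers, the first of which has dimension at least~$r_1$. The components of $w_\rho,w_{\rho+1},\dots$ in $W_\alpha$ lie in the subspace obtained by replacing the $\nu$-th factor by a fixed proper subspace. This subspace has codimension at least $r_1\geq\rho$. So $w_\rho,w_{\rho+1},\dots$ span a space of dimension at most $N-\rho$, and again the hypothesis holds.

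By linear algebra over~$F$ we therefore find $y_{t,0},\dots,y_{t,B}\in R$ with $y_{t,B}\neq0$ and
\begin{equation}\label{eq:relation}
y_{t,0}w_0+\dots+y_{t,B}w_B=0.
\end{equation}
Choose $C$-finite representatives and interlace them by setting $y_i(\delta k+t)=y_{t,i}(k)$. Then $y_B$ has finitely many zeros and $\sum_iy_i(n)u(n+i)=0$ for large~$n$.

Finally, we make this recurrence valid for all~$n$. Let $Q(n)=\prod_\nu\prod_{j=0}^{\ell B}c_{\nu,r_\nu}(\ell n+j)$. After multiplication by a power of $Q(\delta k+t)$, equation~\eqref{eq:relation} says that finitely many explicitly known $C$-finite sequences are eventually zero. Such a sequence vanishes from index~$s$ on if it satisfies a recurrence of order~$s$ with constant coefficients. So we can compute an $n_0$ such that our recurrence holds for all solutions and all $n\geq n_0$ with $Q(n)\neq0$. It remains to multiply it by $Q(n)\,n(n-1)\cdots(n-n_0+1)$.
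\end{proof}

\begin{ex}
The sequences $a(n)=1$ and $b(n)=(-1)^{\lfloor n/d\rfloor}$ satisfy first-order recurrences with torsion number~$d$. Their sum has infinitely many runs of $d$ zeros and is not eventually zero, so its order exceeds~$d$. By Theorem~\ref{thm:upper} the order is $d+1$. For $d=2$, a sum of this kind with order~$3$ appears in~\cite[Section~5.2]{knp23}, where the general bound gives~$4$.
\end{ex}

\subsection{Sparse subsequences}

Lemma~\ref{lem:gap} also improves the bound $dr$ from~\cite[Section~5.3]{knp23} for subsequences at quadratic indices.

\begin{thm}\label{thm:sparse}
Let $c$ satisfy a recurrence with constant coefficients of order $r\geq1$ whose characteristic roots are non-zero and generate a group $\Gamma$ with torsion subgroup~$\mu_d$. Let $q(n)=q_2n^2+q_1n+q_0$ with $q_i\in\NN$. Then $c(q(n))$ is $C^2$-finite of order at most $1+(r-1)d/\gcd(d,2q_2)$.
\end{thm}

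\begin{proof}
Let $C$ be the constant matrix given by the recurrence which shifts the column $(c(n),\dots,c(n+r-1))^T$. In this proof let $\delta=d/\gcd(d,2q_2)$, and put $n=\delta k+t$ for fixed $0\leq t<\delta$. The first row $w_i$ of $C^{q(n+i)-q(n)}$ expresses $c(q(n+i))$ in terms of $c(q(n)),\dots,c(q(n)+r-1)$. The exponent equals $2q_2i\delta k$ plus a constant, so the entries of $w_i$ lie in~$R$. The semilinear map $w\mapsto\sigma(w)C^{q(n+\delta)-q(n)}$ sends $w_i$ to $w_{i+\delta}$, and $w_0\neq0$. We apply Lemma~\ref{lem:gap} with $\rho=1$ and $E=r-1$ and interlace the resulting relations as before.
\end{proof}

\section{Optimality for operators}\label{sec:operators}

The operator in Theorem~\ref{thm:upper} does not depend on initial values. Among such operators its order is the best possible, without any restriction on the parameters.

\begin{thm}\label{thm:operators}
Let $P,r_1,\dots,r_m,d,\ell$ be as in Section~\ref{subsec:notation}. After adjoining a root of unity to~$\KN$, there are $C^2$-finite operators $\opA_\nu$ of orders $r_\nu$ with torsion number~$d$ such that every $C^2$-finite operator which annihilates~\eqref{eq:u} for all solutions $a_\nu$ of $\opA_\nu$ has order at least~$B$.
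\end{thm}

\begin{proof}
Let $T=\ell\rho\geq r_1$ and let $\zeta$ be a primitive $T$-th root of unity. For $n\in\ZN$ let $\pi(n)$ be the largest multiple of~$d$ among $n,n-T,n-2T,\dots$, and let $\pi(n)=0$ if there is none. Then
\begin{equation}\label{eq:pi}
\pi(n)=n\ \text{ if }d\mid n,\qquad \pi(n)=\pi(n-T)\ \text{ if }d\nmid n.
\end{equation}
On each residue class modulo~$d$, either $\pi(n)=0$ or $\pi(n)-n$ is constant. For distinct primes $p_{\nu,j}$, $0\leq j<r_\nu$, put
\[
v_{\nu,j}(n)=\zeta^{jn}p_{\nu,j}^{\pi(n)}.
\]
Define $(\opA_\nu a)(n)$ as the determinant whose first column is $(a(n+i))_{i=0}^{r_\nu}$ and whose other columns are $(\zeta^{ji}p_{\nu,j}^{\pi(n+i)})_{i=0}^{r_\nu}$ for $0\leq j<r_\nu$. This operator annihilates every~$v_{\nu,j}$. Its coefficients are $C$-finite with eigenvalues in $\mu_d\cdot\QN_{>0}$, and its leading coefficient is, up to sign,
\[
\Delta_\nu(n)=\det\bigl(\zeta^{ji}p_{\nu,j}^{\pi(n+i)}\bigr)_{0\leq i,j<r_\nu}.
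\]
For fixed~$n$ this is a Laurent polynomial in the $p_{\nu,j}$. It is non-zero, because setting all $p_{\nu,j}=1$ gives a Vandermonde determinant with distinct nodes. As there are infinitely many primes, we can choose them so that $\Delta_\nu(t)\neq0$ for all $\nu$ and $0\leq t<d$. Then $\Delta_\nu(dk+t)$ is a non-zero linear combination of exponentials in~$k$ with positive bases and has finitely many zeros. So $\opA_\nu$ is a $C^2$-finite operator of order~$r_\nu$. By Lemma~\ref{lem:torsion} we may assume that the torsion number is~$d$.

Let $\mathcal{L}$ be a $C^2$-finite operator which annihilates~\eqref{eq:u} for all solutions. Substitute $a_\nu=\sum_jy_{\nu,j}v_{\nu,j}$ with arbitrary constants $y_{\nu,j}$ and compare coefficients with respect to these constants. It follows that $\mathcal{L}$ annihilates the $N$ monomials in the $v_{\nu,j}(\ell n)$ with multidegree in $\supp P$. They have the form $\zeta^{i\ell n}q^{\pi(\ell n)}$ with $N$ distinct positive integers~$q$. On the multiples of $dT$ they equal $q^{\ell n}$, so their germs are linearly independent over~$\KN$. By~\eqref{eq:pi}, each $v$ in their span satisfies
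\begin{equation}\label{eq:copy}
v(n)=v(n-\rho)\quad\text{if }n\geq\rho\text{ and }\delta\nmid n.
\end{equation}
Let $n_1$ be a multiple of~$\delta$ so large that the leading coefficient of $\mathcal{L}$ has no zero from $n_1-\rho\geq0$ on. The span contains an element $v\neq0$ which satisfies the $N-1$ conditions
\[
v(n_1-i)=0\quad(0<i<\rho),\qquad v(n_1+\delta i)=0\quad(0\leq i<N-\rho).
\]
By~\eqref{eq:copy} and induction, $v$ vanishes at all $B-1$ integers $n$ with $n_1-\rho<n<n_1+\delta(N-\rho)$. If $\mathcal{L}$ had order less than~$B$, then $v$ would be eventually zero. This contradicts the independence of the germs.
\end{proof}

\section{Optimality for sequences}\label{sec:sequences}

We now look for individual sequences $a_\nu$ for which $\ord(u)$ is large. Here we must exclude short recurrences with arbitrary $C$-finite coefficients, including coefficients whose eigenvalues are unrelated to the input.

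\subsection{Lower bounds from hypergeometric terms}

We call a family of germs \emph{$C$-independent} if it is linearly independent over the ring of germs of complex $C$-finite sequences. Recall that hypergeometric terms, no two of which have a rational function as their quotient, are linearly independent over~$\CN(k)$, see~\cite{petkovsek92}.

\begin{lem}\label{lem:independent}
Let $z_1,\dots,z_p$ be non-zero germs with $z_i(k+1)=q_i(k)z_i(k)$ for non-constant polynomials~$q_i$. Suppose that for $i\neq j$ no root of $q_i$ is congruent modulo~$\ZN$ to a root of~$q_j$. Then the monomials in $z_1,\dots,z_p$ are $C$-independent.
\end{lem}

\begin{proof}
In view of the closed form of $C$-finite sequences, it suffices to show that $\lambda^kz_1^{\alpha_1}\cdots z_p^{\alpha_p}$ with $\lambda\in\CN^\times$ and $\alpha\in\ZN^p$ is a rational function~$f$ only if $\alpha=0$ and $\lambda=1$. We have $\lambda\prod_iq_i(k)^{\alpha_i}=f(k+1)/f(k)$. The right-hand side has equally many zeros and poles in each class modulo~$\ZN$, so $\alpha=0$. It tends to~$1$, so $\lambda=1$.
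\end{proof}

\begin{lem}\label{lem:coordinates}
Let $z(k)$ be a column of $p\geq1$ germs such that the entries of $z(Mk)$ are $C$-independent for some $M\geq1$. Let $D\geq1$ and let $v$ be a sequence such that, as germs in~$k$,
\[
v(Dk+t)=U_t(k)z(k)\qquad(t\in\ZN)
\]
for certain row vectors $U_t\in\KN(k)^p$.
\begin{enumerate}
\item If $U_t\notin\langle U_{t-1},\dots,U_{t-s+1}\rangle_{\KN(k)}$ for some $t$ and some $s\geq1$, then $\ord(v)\geq s$.
\item If $U_t,\dots,U_{t+p-1}$ are linearly independent for each $t=0,\dots,D-1$, then $\ord(v)=p$, and $v$ is a solution of a $C^2$-finite operator of order~$p$ with all eigenvalues in~$\mu_D$.
\end{enumerate}
\end{lem}

\begin{proof}
For the first part choose a column $\eta\in\KN(k)^p$ with $U_t\eta=1$ and $U_{t-i}\eta=0$ for $0<i<s$. Suppose that $\sum_{i=0}^rc_i(n)v(n+i)=0$ with $C$-finite $c_i$ and $r<s$. Put $n=DMk+t-r$. After clearing denominators, $C$-independence gives $\sum_ic_i(n)U_{t-r+i}(Mk)=0$ for large~$k$. Multiplying by $\eta(Mk)$ shows that $c_r$ has infinitely many zeros.

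For the second part express $U_{t+p}$ by $U_t,\dots,U_{t+p-1}$, clear denominators and interlace the $D$ relations. The resulting coefficients are interlacings of $D$ polynomial sequences and so have eigenvalues in~$\mu_D$. The first part gives $\ord(v)\geq p$.
\end{proof}

Our constructions contain auxiliary polynomials $\xi_{\nu,j}\in\QN[k]$. They have to be chosen so that finitely many matrices, whose entries are polynomials over $\QN(k)$ in shifts of the~$\xi_{\nu,j}$, have full row rank. We evaluate at a large integer $k_0$ at which the fixed non-zero rational functions involved have neither zeros nor poles. By interpolation, the finitely many values $\xi_{\nu,j}(k_0+i)$ which occur are free parameters, and the minors are polynomials in them. A product of non-zero polynomials over~$\QN$ does not vanish at all rational points. Hence \emph{it suffices to satisfy each rank condition separately at~$k_0$}.

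\subsection{Masks}

We obtain extremal sequences by spreading each term of a given sequence over several indices.

\begin{dfn}
A \emph{$(D,T)$-mask of width~$\omega$} is a map $\beta\colon\ZN\to\QN$ which vanishes outside $\{0,\dots,\omega\}$, satisfies $\beta(0)\neq0$, and for which any $T$ consecutive rows of the matrix $(\beta(n-Dk))_{n,k\in\ZN}$ are linearly independent.
\end{dfn}

Our first mask is the subdivision mask of a B-spline. The proof rests on its well-known property of generating all polynomials of small degree, cf.~\cite{cdm91}.

\begin{lem}\label{lem:spline}
For all $D,T\geq1$ there is a $(D,T)$-mask of width $(D-1)T$ whose matrix has all row sums equal to~$1$.
\end{lem}

\begin{proof}
Let $\sum_i\beta(i)x^i=D^{1-T}(1+x+\dots+x^{D-1})^T$. This polynomial takes the value $D$ at~$1$ and has a zero of order~$T$ at every other element of~$\mu_D$. For a polynomial $f$ of degree less than~$T$, averaging over $\mu_D$ therefore gives
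\[
\sum_k\beta(n-Dk)f(Dk)=\sum_{i\equiv n\bmod D}\beta(i)f(n-i)=\frac1D\sum_i\beta(i)f(n-i).
\]
The right-hand side is a polynomial in~$n$ with the same leading term as~$f$. So every polynomial of degree less than~$T$ arises in this way. Such a polynomial can take arbitrary values at $T$ given integers, so any $T$ rows are independent. The choice $f=1$ gives the row sums.
\end{proof}

For non-linear~$P$ we need masks which only copy terms. The additional parameter $h$ in the next lemma will be used in Section~\ref{sec:products}.

\begin{lem}\label{lem:copy}
Let $D,T\geq1$, $e=\gcd(D,T)$ and $1\leq h\leq e$. Put
\[
\Lambda=\{n\in\ZN\mid (n\bmod e)<h\},\qquad\omega=(hD/e-1)T+h-1.
\]
There is a map $g\colon\Lambda\to\ZN$ with
\[
g(0)=0,\qquad g(n+D)=g(n)+1,\qquad 0\leq n-Dg(n)\leq\omega,
\]
and such that $g(n)\neq g(n')$ whenever $0<|n-n'|<T$.
\end{lem}

\begin{proof}
Let $S=\{iT+\lfloor ie/D\rfloor\mid0\leq i<hD/e\}$. Its smallest element is~$0$, its largest is~$\omega$, and distinct elements differ by at least~$T$. If $i=jD/e+i'$ with $0\leq j<h$ and $0\leq i'<D/e$, then the corresponding element is congruent to $i'T+j$ modulo~$D$. So $S$ is a system of representatives of $\Lambda$ modulo~$D$. Define $g(n)$ by $n-Dg(n)\in S$.
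\end{proof}

For $h=e$ we have $\Lambda=\ZN$, and the indicator function of~$S$ is a $(D,T)$-mask of width $(D-1)T+e-1$. Row~$n$ of its matrix is the unit vector with index~$g(n)$.

\subsection{Sums, subsequences and polynomial expressions}

\begin{thm}\label{thm:sequences}
Let $P,r_1,\dots,r_m,d,\ell$ be as in Section~\ref{subsec:notation}. There are sequences $a_\nu\in\QN^\NN$ with $\ord(a_\nu)=r_\nu$, annihilated by $C^2$-finite operators over~$\QN$ of these orders with torsion number~$d$, such that the sequence~\eqref{eq:u} satisfies
\[
\ord(u)\geq B-\gcd(\delta,\rho)+1.
\]
If $P$ has degree one, they can be chosen such that $\ord(u)=B$.
\end{thm}

\begin{proof}
Let $\beta$ be the $(\delta,\rho)$-mask from Lemma~\ref{lem:spline} if $P$ has degree one, and the $(\delta,\rho)$-mask described after Lemma~\ref{lem:copy} otherwise. Let $\omega$ be its width and $s=\delta N-\omega$. Then $s=B$ in the first case and $s=B-\gcd(\delta,\rho)+1\geq1$ in the second. By Theorem~\ref{thm:upper} it suffices to achieve $\ord(u)\geq s$.

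We first turn $\beta$ into a $(d,\ell\rho)$-mask. Let $\gamma=\gcd(d,\ell)$ and $\ell'=\ell/\gamma$, so that $d\ell'=\ell\delta$. Choose $J>\ell(\rho+\omega)$ with $J\equiv1\bmod\gamma$. Put
\[
\tilde\beta(jJ+\ell i)=\beta(i)\qquad(0\leq j<\gamma,\ i\in\ZN)
\]
and let $\tilde\beta$ vanish elsewhere. Consider the matrix $(\tilde\beta(n-dk))_{n,k}$. If rows $n,n'$ with $|n-n'|<\ell\rho$ have non-zero entries in a common column, then $n-n'=(j-j')J+\ell(i-i')$ with $|i-i'|\leq\omega$. This forces $j=j'$ and $n\equiv n'\bmod\ell$. So we only have to check that the rows $n+\ell i$ with $0\leq i<\rho$ are independent. Write $n=jJ+dk_1+\ell i_1$ with $0\leq j<\gamma$. The entry in row $n+\ell i$ and column $k_1+\ell'k$ is $\beta(i_1+i-\delta k)$, and the independence follows because $\beta$ is a mask.

Next we define the sequences. Choose distinct rational numbers $\theta_{\nu,j}\in(0,1]$ for $1\leq\nu\leq m$ and $0\leq j<r_\nu$. Let $z_{\nu,j}(k)=\prod_{i=0}^{k-1}(i+\theta_{\nu,j})$ and, for large~$n$,
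\[
f_\nu(k)=\sum_{j=0}^{r_\nu-1}\xi_{\nu,j}(k)z_{\nu,j}(k),\qquad
a_\nu(n)=\sum_k\tilde\beta(n-dk)f_\nu(k).
\]
The coordinate of $a_\nu(dk+t)$ with respect to $z_{\nu,j}(k)$ is the rational function
\[
\sum_i\tilde\beta(t-di)\,\xi_{\nu,j}(k+i)\,\frac{z_{\nu,j}(k+i)}{z_{\nu,j}(k)}.
\]
For $r_\nu\leq\ell\rho$ consecutive values of~$t$, the matrix of these coordinates at $k_0$ is the product of $r_\nu$ independent rows of the mask matrix with a matrix which we can prescribe freely. So it can be made invertible. We fix polynomials $\xi_{\nu,j}$ which achieve this for all~$\nu$ and all starting points $0,\dots,d-1$. They are necessarily non-zero. Lemmas~\ref{lem:independent}, \ref{lem:coordinates} and~\ref{lem:torsion} show that the $a_\nu$ have the required orders and operators.

It remains to bound $\ord(u)$. The value $\tilde\beta(\ell n-dk)$ vanishes unless $\ell'\mid k$, so $a_\nu(\ell n)=\sum_k\beta(n-\delta k)f_\nu(\ell'k)$. Either $P$ has degree one and the rows of the matrix of $\beta$ sum to~$1$, or these rows are unit vectors. In both cases
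\[
u(n)=\sum_k\beta(n-\delta k)H(k),\qquad H(k)=P\bigl(f_1(\ell'k),\dots,f_m(\ell'k)\bigr).
\]
We have $H=y_1+\dots+y_N$, where the $y_j$ are non-zero polynomial multiples of distinct monomials in the terms $z_{\nu,j}(\ell'k)$. The shift quotients of these terms are $\prod_{i=0}^{\ell'-1}(\ell'k+i+\theta_{\nu,j})$, so $y_1,\dots,y_N$ are $C$-independent by Lemma~\ref{lem:independent}. With respect to them, $H(k+i)$ has the coordinate vector $H_i=(y_j(k+i)/y_j(k))_j$. The vectors $H_0,H_{-1},\dots,H_{-N+1}$ are independent over~$\KN(k)$. Otherwise the $N$ independent germs $y_j$ would satisfy a common non-trivial recurrence of order less than~$N$ with rational function coefficients.

The coordinate vector of $u(\delta k+t)$ is $U_t=\sum_i\beta(t-\delta i)H_i$. For $-s<t\leq0$, a non-zero summand requires
\[
-\delta N<t-\omega\leq\delta i\leq t.
\]
Hence $U_{-1},\dots,U_{-s+1}$ lie in the span of $H_{-1},\dots,H_{-N+1}$, while $U_0$ is congruent to $\beta(0)H_0$ modulo this span. Lemma~\ref{lem:coordinates} gives $\ord(u)\geq s$.
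\end{proof}

In particular, over every number field and for all values of the parameters, the largest possible order of $a_1+\dots+a_m$ is exactly $r_1+d(r_2+\dots+r_m)$, and that of $a_1(\ell n)$ is exactly $\delta r_1-(\delta-1)\lceil r_1/\ell\rceil$.

\section{Products}\label{sec:products}

In this section $r_1\geq r_2\geq1$ and $B=r_1+dr_1(r_2-1)$. Let $\Pi(r_1,r_2,d)$ be the largest order of a product $a_1a_2$, where $a_1,a_2\in\KN^\NN$ are solutions of $C^2$-finite operators of orders $r_1,r_2$ with torsion number~$d$. We put
\[
e=\gcd(d,r_1),\qquad r'=\frac{r_2}{\gcd(r_2,r_1/e)},\qquad h=\max(1,\ e\bmod r').
\]

\subsection{Lower bound}

For products, the loss of $e-1$ in Theorem~\ref{thm:sequences} can be reduced to $h-1$. We copy terms only on $h$ residue classes modulo~$e$ and fill the other classes with multifactorials.

\begin{thm}\label{thm:productLower}
We have $B-h+1\leq\Pi(r_1,r_2,d)\leq B$, and the lower bound is realized by sequences over~$\QN$ of orders exactly $r_1,r_2$. In particular, $\Pi(r_1,r_2,d)=B$ if $r_2\mid r_1$, if $r_2\leq2$ or if $\gcd(d,r_1)=1$.
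\end{thm}

\begin{proof}
The upper bound is Theorem~\ref{thm:upper}. For an integer~$x$ we have $r'\mid x$ if and only if $r_2\mid xr_1/e$. It follows that $h=1$ in the three cases listed. It also follows that $r_2$ always divides $r_1$ or $(e-h)r_1/e$.

Let $\Lambda,g,\omega$ be given by Lemma~\ref{lem:copy} with $D=d$ and $T=r_1$, and let $\Lambda'=\ZN\setminus\Lambda$. For $\nu=1,2$ we choose a map $\chi_\nu\colon\Lambda'\to\ZN$ and an integer $\kappa_\nu\geq1$ such that
\begin{equation}\label{eq:chi}
\begin{gathered}
\chi_\nu(n+d)=\chi_\nu(n)+\kappa_\nu,\qquad \chi_\nu(n+r_1)\equiv\chi_\nu(n)\pmod{r_\nu},\\
\chi_\nu(n)\not\equiv\chi_\nu(n')\pmod{r_\nu}\quad\text{if }0<|n-n'|<r_\nu.
\end{gathered}
\end{equation}
If $r_\nu\mid r_1$ or $\Lambda'$ is empty, take $\chi_\nu(n)=n$ and $\kappa_\nu=d$. Otherwise take an increasing bijection $\Lambda'\to\ZN$ and $\kappa_\nu=(e-h)d/e$. In this case any $r_1$ consecutive integers contain $(e-h)r_1/e$ elements of~$\Lambda'$, which is a multiple of~$r_\nu$, so~\eqref{eq:chi} holds.

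Let $M=r_1r_2$, $\theta_1=1$ and $\theta_2=1/p$ for a prime $p\nmid\kappa_1M$. Define $G_\nu$ and $z_{\nu,j}$ for $0\leq j<r_\nu$ by
\[
G_\nu(j)=1,\qquad G_\nu(x+r_\nu)=(x+\theta_\nu)G_\nu(x),\qquad z_{\nu,j}(k)=G_\nu(\kappa_\nu k+j).
\]
The shift quotient of $z_{\nu,j}(Mk)$ is a polynomial with the roots $-(i+\theta_\nu)/(\kappa_\nu M)$, where $0\leq i<\kappa_\nu M$ and $i\equiv j\bmod r_\nu$. For fixed~$\nu$ all these roots are distinct modulo~$\ZN$. The prime $p$ divides their denominators for $\nu=2$ but not for $\nu=1$. By Lemma~\ref{lem:independent}, the monomials in the $z_{\nu,j}(Mk)$ are $C$-independent. For large~$n$ put
\[
f_\nu(k)=\sum_{j=0}^{r_\nu-1}\xi_{\nu,j}(k)z_{\nu,j}(k),\qquad
a_\nu(n)=\begin{cases}f_\nu(g(n))&\text{if }n\in\Lambda,\\ G_\nu(\chi_\nu(n))&\text{if }n\in\Lambda'.\end{cases}
\]

For $i\in\ZN$, the germ $G_\nu(\kappa_\nu k+i)$ is a non-zero rational function times $z_{\nu,\,i\bmod r_\nu}(k)$. So $a_\nu(dk+t)$ has a coordinate vector $U_{\nu,t}\in\QN(k)^{r_\nu}$ with respect to the $z_{\nu,j}(k)$, with the following properties.
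\begin{itemize}
\item For $t\in\Lambda'$ it is a fixed non-zero multiple of the unit vector with index $\chi_\nu(t)\bmod r_\nu$.
\item For $t\in\Lambda$ it depends only on $g(t)$. It is obtained from $(\xi_{\nu,j}(k+g(t)))_j$ by permuting the entries and multiplying them by fixed non-zero rational functions. At $k_0$, such vectors can therefore be prescribed independently for distinct values of~$g(t)$.
\end{itemize}
Among $r_\nu$ consecutive indices, those in $\Lambda'$ give distinct unit vectors by~\eqref{eq:chi}, and those in $\Lambda$ have distinct values of~$g$. Hence $U_{\nu,t},\dots,U_{\nu,t+r_\nu-1}$ can be made independent, for each $\nu$ and each $0\leq t<d$.

We impose one more rank condition. The coordinate vector of $(a_1a_2)(dk+t)$ with respect to the products $z_{1,i}z_{2,j}$ is $W_t=U_{1,t}\otimes U_{2,t}$. For $t\in\Lambda'$ it is a multiple of a unit vector which depends only on $t\bmod r_1$. The span $Z$ of these vectors therefore omits at least
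\[
N'=r_1r_2-(e-h)r_1/e\geq1
\]
unit vectors. At $k_0$ we can make $W_0,W_{-d},\dots,W_{-d(N'-1)}$ equal to distinct omitted unit vectors. So these $N'$ vectors can be made independent modulo~$Z$.

Fix polynomials $\xi_{\nu,j}$ which satisfy all these conditions. By Lemmas~\ref{lem:coordinates} and~\ref{lem:torsion}, the $a_\nu$ have the required orders and operators. Let
\[
s=dN'-\omega=dr_1r_2-(d-1)r_1-h+1=B-h+1.
\]
For $t\in\Lambda$ with $-s<t<0$ we have $-dN'<t-\omega\leq dg(t)<0$ and $W_t=W_{dg(t)}$. For $t\in\Lambda'$ we have $W_t\in Z$. Hence $W_0\notin\langle W_{-1},\dots,W_{-s+1}\rangle$, and Lemma~\ref{lem:coordinates} gives $\ord(a_1a_2)\geq s$.
\end{proof}

\subsection{Exact order if $r_1$ divides $d$}

In view of Theorem~\ref{thm:operators} one might expect that $\Pi(r_1,r_2,d)=B$ always holds. This is false: for $r_1\mid d$ the lower bound in Theorem~\ref{thm:productLower} is the true value. The proof uses a semilinear version of the averaging theorem for juggling patterns~\cite{begw94}. Such patterns were attached to periodic families of vectors by Knutson, Lam and Speyer~\cite{kls13} and to linear recurrences by Muller~\cite{muller19}.

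\begin{lem}\label{lem:average}
Let $\Phi$ be a bijective semilinear map on a finite-dimensional $F$-vector space and let $v_t$, $t\in\ZN$, be vectors with $v_{t+d}=\Phi(v_t)$. Let $\tau(t)$ be the least $s\geq0$ with $v_t\in\langle v_{t-1},\dots,v_{t-s}\rangle$. Then $\tau$ is finite, has period~$d$, and
\[
\sum_{t=0}^{d-1}\tau(t)=d\,\dim\langle v_t\mid t\in\ZN\rangle.
\]
\end{lem}

\begin{proof}
We allow the value $\infty$ for the moment. Periodicity follows from the bijectivity of~$\Phi$. The spaces $V_n=\langle v_t\mid t\geq n\rangle$ decrease with~$n$, and $V_{n+d}=\Phi(V_n)$ has the same dimension as~$V_n$. So they all equal the span $V$ of the whole family. The vectors $v_{n+i}$, $i\geq0$, which are not in the span of $v_n,\dots,v_{n+i-1}$ form a basis of~$V_n$. Hence $\dim V=\#\{i\geq0\mid\tau(n+i)>i\}$. Summing over $0\leq n<d$ yields
\[
d\dim V=\sum_{i\geq0}\#\{0\leq t<d\mid\tau(t)>i\}=\sum_{t=0}^{d-1}\tau(t).\qedhere
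\]
\end{proof}

The next standard fact holds for spaces of actual germs, but not for abstract spaces with a semilinear map. It is the source of the difference between operators and sequences.

\begin{lem}\label{lem:lines}
Distinct $\sigma$-stable one-dimensional $F$-subspaces of $\germs$ are linearly independent.
\end{lem}

\begin{proof}
Take a shortest relation $y_1+\dots+y_p=0$ in which the $y_i$ span distinct stable lines. Then $p\geq2$ and $\sigma(y_i)=c_iy_i$ with $c_i\in F^\times$. Applying $\sigma-c_1$ and using minimality shows that all $c_i$ are equal. The solutions of $\sigma(y)=c_1y$ in $\germs$ form a $\KN$-space of dimension at most one. So $y_1$ and $y_2$ span the same line, a contradiction.
\end{proof}

\begin{thm}\label{thm:productExact}
If $r_1\mid d$, then over every number field
\[
\Pi(r_1,r_2,d)=r_1+dr_1(r_2-1)-\max\bigl(0,\ (r_1\bmod r_2)-1\bigr).
\]
\end{thm}

\begin{proof}
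Here $e=r_1$ and $r'=r_2$, so the right-hand side is $B-h+1$. By Theorem~\ref{thm:productLower} we may assume that $h=r_1\bmod r_2\geq2$, and we only have to prove the upper bound.

Let $a,b$ be solutions of operators of orders $r_1,r_2$ with torsion number~$d$. For $t\in\ZN$ write $a_t,b_t\in\germs$ for the germs $a(dk+t)$ and $b(dk+t)$. Their $F$-spans $V_a,V_b$ have dimensions $n_a\leq r_1$ and $n_b\leq r_2$, and $\sigma$ acts bijectively on both. Let $\tau_a,\tau_b,\tau$ be the functions of Lemma~\ref{lem:average} for the families $a_t$, $b_t$ and $a_t\otimes b_t\in V_a\otimes_FV_b$. Then
\[
\tau_a\leq r_1,\qquad\tau_b\leq r_2,\qquad\sum_{t=0}^{d-1}\tau(t)\leq dn_an_b.
\]
Every linear relation among the $a_t\otimes b_t$ also holds among the products $a_tb_t$. Clearing denominators and interlacing gives $\ord(ab)\leq\max\tau$. Suppose, for a contradiction, that $\tau(t_0)\geq B-h+2$ for some~$t_0$.

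If $n_b<r_2$, then $\tau(t_0)\leq dr_1(r_2-1)=B-r_1$, which is impossible. So $n_b=r_2$, and Lemma~\ref{lem:average} gives $\tau_b(t)=r_2$ for all~$t$. Thus any $r_2$ consecutive $b_t$ are independent, and in particular $b_t\neq0$. Applying to the second tensor factor a linear form which is $1$ at $b_t$ shows that $\tau(t)\geq\tau_a(t)$. So all summands in
\begin{equation}\label{eq:excess}
\sum_{t=0}^{d-1}\bigl(\tau(t)-\tau_a(t)\bigr)\leq dn_a(r_2-1)
\end{equation}
are non-negative. If $n_a<r_1$, then $\tau(t_0)\leq B-d(r_2-1)\leq B-h$, which is again impossible. So $n_a=r_1$ and $\tau_a(t)=r_1$ for all~$t$.

The right-hand side of~\eqref{eq:excess} is now $B-r_1$, and the class of $t_0$ contributes at least $B-r_1-h+2$. Therefore $\tau$ exceeds $r_1$ on at most $h-1$ residue classes modulo~$d$. As $r_1\mid d$, there are at least $r_1-h+1$ residue classes modulo~$r_1$ on which $\tau$ is identically~$r_1$. For $t$ in such a class we can write
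\[
a_t=\sum_{i=1}^{r_1}\alpha_ia_{t-i},\qquad a_t\otimes b_t=\sum_{i=1}^{r_1}c_i\,a_{t-i}\otimes b_{t-i}
\]
with $\alpha_i,c_i\in F$ and $\alpha_{r_1}\neq0$. The $a_{t-i}$ form a basis of~$V_a$, so $\alpha_{r_1}b_t=c_{r_1}b_{t-r_1}$. Hence the line $Fb_t$ is the same for all $t$ in the class. It is $\sigma$-stable because $\sigma(b_t)=b_{t+d}$ and $r_1\mid d$.

By Lemma~\ref{lem:lines}, $V_b$ contains at most $r_2$ stable lines. With $q=\lfloor r_1/r_2\rfloor$ we have $r_1-h+1=qr_2+1$, so one line belongs to at least $q+1$ classes modulo~$r_1$. Since $(q+1)r_2>r_1$, there are $t,t'$ with $0<|t-t'|<r_2$ and $Fb_t=Fb_{t'}$. This contradicts the independence of $r_2$ consecutive~$b_t$.
\end{proof}

\begin{ex}
Let $r_1=5$, $r_2=3$ and $d=5$. The bounds of~\cite{knp23} are $40$ for the sum and $75$ for the product. The largest order of a sum is~$20$. An operator which annihilates all products of solutions may need order~$55$. The largest order of an individual product is~$54$.
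\end{ex}

\section{Outlook}

Theorems~\ref{thm:upper} and~\ref{thm:operators} settle the worst case for recurrences which hold for all initial values, and Theorem~\ref{thm:sequences} settles it for individual sums and subsequences. For individual products, Theorems~\ref{thm:productLower} and~\ref{thm:productExact} give the exact value whenever $h=1$ or $r_1\mid d$. This covers every~$d$ if the two orders are equal or if $r_1$ is prime. In the remaining cases we have only shown that the value lies between $B-h+1$ and~$B$, where $h<r_2$, and we do not know whether it depends on the field.

We also make no optimality claim for Theorem~\ref{thm:sparse}. The matrices which occur there are powers of a single constant matrix, and our constructions do not apply to them.

\end{document}
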